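\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib,dsfont}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\ind{\mathds{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Nearest neighbor empirical processes by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Portier's uniform central limit theorem for the responses attached to the $k$ nearest neighbors of a point. Given the distance to the next neighbor, these $k$ observations are an independent sample from the law of the data restricted to a ball, and the classical bracketing theorem applies to them directly. The size of the ball never has to be estimated, so the covariate density need not be continuous or positive at the point. Conditioning on the covariates instead yields an elementary proof of the companion non-asymptotic bound for Vapnik--Chervonenkis classes, with smaller constants and no restriction on $k$ or on the density.\\

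\noindent\textbf{Primary} 62G05, 60F17; \textbf{secondary} 62G20\\
\noindent\textbf{Keywords:} Bracketing entropy, induced order statistics, nearest neighbors, symmetrization, weak convergence
\end{abstract}

\section{Introduction}

The $k$-nearest neighbor ($k$-NN) rule estimates features of the conditional law $\mu_x$ of a response $Y$ given $X=x$ from the $k$ observations whose covariates are closest to $x$; see \cite{biau}. The regression estimate is asymptotically normal \citep{mack}, and functional limit theorems for conditional distribution functions with a real covariate go back to \cite{stute} and \cite{horvath}. \cite{portier} treated covariates in $\mathbb R^d$ and general classes of functions.

Let $N_{n,k}(x)$ be the set of indices of the $k$ points nearest to $x$ among $X_1,\ldots,X_n$. For a class $\mathcal G$ of real functions of the response, the \emph{$k$-NN process} is
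\[
W_{n,x}(g)=k^{-1/2}\sum_{i\in N_{n,k}(x)}\{g(Y_i)-\mu_{X_i}(g)\},\qquad g\in\mathcal G .
\]
Our main purpose is to simplify the proof of its weak convergence. We also treat the other main result of \cite{portier}. Both are obtained under weaker assumptions.
\begin{itemize}
\item[(i)] \textit{Uniform central limit theorem} (Theorem 3 there, Theorem \ref{th:clt} here). The original proof finds a deterministic equivalent of the $k$-NN radius, adds the radius to the index set, builds brackets for the enlarged class, and uses equicontinuity in the radius to substitute the random value. Indexing by the radius is also the method of \cite{ahmad}. We condition on the radius of the next neighbor, which removes all four operations.
\item[(ii)] \textit{Non-asymptotic bound} (Theorem 5 there, Theorem \ref{th:vc} here). The original proof combines a uniform bound on the radii, permanence properties of Vapnik--Chervonenkis (VC) classes, chaining and Talagrand's inequality. We use one symmetrization, one net and a union bound.
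\end{itemize}

The fact behind (i), that the neighbors are conditionally independent and identically distributed, is due to \cite{kaufmann}. It is used by \citet[Theorem 3.5.2]{falk} and \cite{bugni} to compare the neighbors' responses with a sample from $\mu_x$ in Hellinger distance. That comparison requires smooth conditional densities and limits the growth of $k$. Our observation is that it can be skipped, because the limit theorem can be applied under the conditional law itself. In (ii), conditioning on the covariates and counting neighbor sets is a known method for a single regression function \citep{kpotufe,jiang,bettinger}, and symmetrization with a negative quadratic term is borrowed from the work on offset Rademacher complexities \citep{liang,kanade}. We prove the versions of these facts that we need.

\textbf{Outline.} Section \ref{sec:def} fixes the notation and states the one theorem on empirical processes that we use. The two results are stated and discussed in Sections \ref{sec:clt} and \ref{sec:vc}. They are proved in Section \ref{sec:proofs} from three short lemmas, whose proofs form the Appendix.

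\section{Background and notation}\label{sec:def}

\subsection{Probabilistic framework}

We work under the following assumption.
\begin{itemize}
\item[(A)] The pairs $(X,Y)$ and $Z_i=(X_i,Y_i)$, $i\geq 1$, are independent with common law $P$ on $\mathbb R^d\times S$, where $(S,\mathcal S)$ is a measurable space. The law $P_X$ of $X$ has a Lebesgue density $f_X$, and $Y$ has a regular conditional distribution $\mu_z$ given $X=z$.
\end{itemize}
Distances are Euclidean, and ties are broken by an ordering of the observations that depends only on the covariates and their indices, such as the lexicographic one. We write $Q(g)=\int g\,\diff Q$, and $Q^k$ for the $k$-fold product of $Q$. Outer expectations are denoted by $\E^*$ or $Q^*$. The space $\ell^\infty(T)$ of bounded functions on $T$ carries the supremum norm. As in \cite{vdvw}, $W_n$ converges weakly to $W$ if $\E^*H(W_n)\to\E H(W)$ for every bounded continuous $H$.

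\subsection{Bracketing numbers}

A bracket $[l,u]$ is the set of functions lying between two measurable functions $l\leq u$, and its size in $L_2(Q)$ is $\|u-l\|_{L_2(Q)}$. Let $\mathcal N_{[\,]}(\mathcal G,L_2(Q),\epsilon)$ be the least number of brackets of size at most $\epsilon$ that cover $\mathcal G$. An envelope of $\mathcal G$ is a real measurable function $G$ with $|g|\leq G$ for all $g\in\mathcal G$. Put
\[
J(\mathcal G,L_2(Q),\eta)=\int_0^\eta\sqrt{\log\mathcal N_{[\,]}(\mathcal G,L_2(Q),\epsilon\|G\|_{L_2(Q)})}\,\diff\epsilon .
\]
We use the bracketing central limit theorem \citep[Theorem 2.11.9]{vdvw} for arrays with identically distributed rows.

\begin{theorem}\label{th:vdvw}
Let $\mathcal F=\{f_t:t\in T\}$ be a class of measurable functions with envelope $F$, indexed by a totally bounded semimetric space $(T,\rho)$. Let $m_n\to\infty$, and let $\nu_n$ be probability measures with $\nu_n(f_t)=0$ for all $t$. Suppose that, for every $\eta>0$ and every sequence $\eta_n\downarrow0$,
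\begin{itemize}
\item[(a)] $\nu_n(F^2)$ is bounded and $\nu_n(F^2\ind_{F>\eta\sqrt{m_n}})\to0$;
\item[(b)] $\sup_{\rho(s,t)\leq\eta_n}\|f_s-f_t\|_{L_2(\nu_n)}\to0$;
\item[(c)] $\int_0^{\eta_n}\sqrt{\log\mathcal N_{[\,]}(\mathcal F,L_2(\nu_n),\epsilon)}\,\diff\epsilon\to0$;
\item[(d)] $\nu_n(f_sf_t)\to c(s,t)$ for all $s,t\in T$.
\end{itemize}
Then, under $\nu_n^{m_n}$, the process $t\mapsto m_n^{-1/2}\sum_{i=1}^{m_n}f_t(\xi_i)$ of the coordinates $\xi_i$ converges weakly in $\ell^\infty(T)$ to a tight centered Gaussian process with covariance $c$.
\end{theorem}

The cited theorem asks separately for convergence of the marginals, which here is the Lindeberg--Feller theorem under (a) and (d). The proof in \cite{portier} rests on another special case of the same result, Theorem 2.11.23 of that book.

\subsection{Covering numbers and VC classes}

A class $\mathcal G$ with envelope $1$ is VC with parameters $v>0$ and $A\geq1$ if two conditions hold. First, it is pointwise measurable: it has a countable subclass of which each of its members is a pointwise sequential limit. Second, for every probability measure $Q$ and every $\epsilon\in(0,1)$, it is covered by at most $(A/\epsilon)^v$ closed balls of radius $\epsilon$ in $L_2(Q)$.

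\section{Weak convergence under bracketing entropy}\label{sec:clt}

\subsection{Statement of the result}

Fix $x$ in the support of $P_X$, so that $p(r)=\Prob(\|X-x\|\leq r)$ is positive for every $r>0$. Let $P_r$ be the law of $(X,Y)$ given $\|X-x\|\leq r$, and let $Q_r$ be its second marginal. Let $\mathcal G$ be a class of measurable functions on $S$ with envelope $G$. For some $r_0>0$, we require
\begin{align}
\lim_{\eta\downarrow0}\ \sup_{0<r\leq r_0}J(\mathcal G,L_2(Q_r),\eta)&=0,\label{entropy}\\
\lim_{M\to\infty}\ \sup_{0<r\leq r_0}Q_r(G^2\ind_{G>M})&=0,\label{ui}
\end{align}
and we set $\rho(g_1,g_2)=\sup_{0<r\leq r_0}\|g_1-g_2\|_{L_2(Q_r)}$. So that $W_{n,x}$ is always defined, its centering term $\mu_{X_i}(g)$ is read as $0$ when $\mu_{X_i}(G)=\infty$. By \eqref{ui}, this almost surely does not happen within distance $r_0$ of $x$.

\begin{theorem}\label{th:clt}
Assume (A), and let $x$ be in the support of $P_X$. Suppose that \eqref{entropy} and \eqref{ui} hold, that $(\mathcal G,\rho)$ is totally bounded, and that $z\mapsto(\mu_z(g_1g_2),\mu_z(g_1))$ is continuous at $x$ for all $g_1,g_2\in\mathcal G$. If $k=k_n\to\infty$ and $k/n\to0$, then $W_{n,x}$ converges weakly in $\ell^\infty(\mathcal G)$ to a tight centered Gaussian process $W$ with covariance
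\[
\cov_x(g_1,g_2)=\mu_x(g_1g_2)-\mu_x(g_1)\mu_x(g_2).
\]
\end{theorem}

\subsection{Discussion and remarks}

\textbf{Comparison with the original statement.} In the notation of \cite{portier}, $Q_r=\mu_{x,r^d}$ and $r_0=\delta^{1/d}$. Conditions \eqref{entropy} and \eqref{ui} and the semimetric $\rho$ are then exactly those of his Theorem 3. That theorem assumes in addition that $z\mapsto\mu_z(G^2)$ is continuous at $x$, and that $f_X$ is continuous and positive at $x$, which places $x$ in the support. It is therefore contained in Theorem \ref{th:clt}, which also covers boundary points and zeros of the density. Neither statement imposes a measurability condition on the class.

\textbf{Sketch of the proof.} Given that the $(k+1)$-th neighbor is at distance $r$, the first $k$ are a sample from $P_r$. The assumptions are uniform in $r$, so Theorem \ref{th:vdvw} gives the same limit along every sequence of radii tending to zero. A mixture over small radii then has this limit too.

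\textbf{No comparison with a sample from $\mu_x$.} Such a comparison in total variation would fail under these assumptions. Take $Y=B+\|X-x\|$, with $B$ a Bernoulli variable independent of $X$, and let $\mathcal G$ consist of the identity. Theorem \ref{th:clt} applies, yet every $Q_r$ is singular with respect to $\mu_x$.

\textbf{The role of Theorem \ref{th:vdvw}.} When $Y$ is independent of $X$, Theorem \ref{th:clt} reduces to the central limit theorem of \cite{ossiander}. Any proof must therefore quote or reprove a bracketing theorem. The one we quote concerns ordinary independent samples, and everything about nearest neighbors is proved below.

\section{Non-asymptotic bound under uniform entropy}\label{sec:vc}

\subsection{Statement of the result}

\begin{theorem}\label{th:vc}
Assume (A), and let $\mathcal G$ be VC with parameters $(v,A)$ and envelope $1$. Let $\sigma\geq0$ satisfy $\sup_{g\in\mathcal G}\Var_{\mu_z}(g)\leq\sigma^2$ for $P_X$-almost every $z$. For all $1\leq k\leq n$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
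\[
\sup_{g\in\mathcal G,\,x\in\mathbb R^d}k^{-1/2}|W_{n,x}(g)|\leq6\sigma\sqrt{\frac Lk}+\frac{16L}k,
\qquad L=\log\frac{4n^{2d}(2Ak)^v}{\delta}.
\]
\end{theorem}

\subsection{Discussion and remarks}

\textbf{Comparison with the original bound.} Let $\sigma^2\leq1$ be the supremum of the conditional variances over $\mathcal G$ and the support of $P_X$. Put $D=d+1+v$ and $\Lambda=\log(52e^2An/(\sigma\delta))$. Theorem 5 of \cite{portier} bounds the same supremum, with $x$ restricted to the support, by
\[
90\,\sigma\sqrt{\kappa_XD\Lambda/k}+20736\,D\Lambda/k ,
\]
where $\kappa_X\geq1$ depends on $P_X$. It requires a regular support, a density bounded above and below on it, and $k$ in a certain range. Since $L\leq(1+2d+v)\Lambda\leq2D\Lambda$, Theorem \ref{th:vc} implies this bound without those conditions.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:clt}}

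For measurable $h$ with $|h|\leq2G$, put $\bar h(z)=\mu_z(h)$ if $\mu_z(G)<\infty$, and $\bar h(z)=0$ otherwise. We regard $h$ and $\bar h$ as functions of $(z,y)$. Define the residuals $e_g=g-\bar g$ and the map
\[
w_k(\xi_1,\ldots,\xi_k)=\Big(k^{-1/2}\sum_{i=1}^ke_g(\xi_i)\Big)_{g\in\mathcal G}\in\ell^\infty(\mathcal G).
\]
For a set $I$ of $k$ indices, let $Z_I$ list the $Z_i$, $i\in I$, by increasing index. With $N=N_{n,k}(x)$, we have $W_{n,x}=w_k(Z_N)$.

\textbf{Step (i): conditioning on the next neighbor.} Let $R$ be the $(k+1)$-th smallest of the distances $\|X_i-x\|$, $i\leq n$. We need the observation of \cite{kaufmann} in the following form, which allows for nonmeasurable functions.

\begin{lemma}\label{lem:cond}
Let $1\leq k<n$ and $r>0$. For every function $\varphi:(\mathbb R^d\times S)^k\to[0,1]$,
\[
\E^*\varphi(Z_N)\leq\sup_{0<s\leq r}(P_s^k)^*\varphi+\Prob(R>r).
\]
\end{lemma}

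\textbf{Step (ii): deterministic radii.} Let $r_n\in(0,r_0]$ tend to $0$. We show that $w_k$ converges weakly to $W$ under $P_{r_n}^k$. To do so we apply Theorem \ref{th:vdvw} to $\mathcal F=\{e_g:g\in\mathcal G\}$, with $\nu_n=P_{r_n}$ and $m_n=k$.

Let $r\leq r_0$. Under $P_r$, $\bar h$ is the conditional expectation of $h$ given the covariate. Hence $P_r(e_g)=0$ and, by Jensen's inequality,
\begin{equation}\label{jensen}
\|h\pm\bar h\|_{L_2(P_r)}\leq2\|h\|_{L_2(Q_r)}.
\end{equation}
By \eqref{ui}, there is $C\geq1$ with $\|G\|_{L_2(Q_r)}\leq C$ for all $r\leq r_0$. We check the four conditions.

\begin{itemize}
\item[(a)] The function $F=G+\bar G$ is an envelope of $\mathcal F$, and $P_r(F^2)\leq4C^2$. With $h=G\ind_{G>M}$ we have $F\leq2M+h+\bar h$, so $F\leq2(h+\bar h)$ on $\{F>4M\}$. Thus \eqref{jensen} gives
\[
P_r(F^2\ind_{F>4M})\leq16\,Q_r(G^2\ind_{G>M}).
\]
Take $M=\eta\sqrt k/4$ and use \eqref{ui}.

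\item[(b)] By \eqref{jensen}, $\|e_{g_1}-e_{g_2}\|_{L_2(P_r)}\leq2\rho(g_1,g_2)$.

\item[(c)] Brackets for $\mathcal G$ may be truncated so that $-G\leq l\leq u\leq G$. If $g\in[l,u]$, then $e_g\in[l-\bar u,\,u-\bar l\,]$. By \eqref{jensen} with $h=u-l$, this bracket has size at most $2\|u-l\|_{L_2(Q_r)}$. Therefore
\[
\mathcal N_{[\,]}(\mathcal F,L_2(P_r),2C\epsilon)\leq\mathcal N_{[\,]}(\mathcal G,L_2(Q_r),\epsilon\|G\|_{L_2(Q_r)}).
\]
The integral in (c) is thus at most $2CJ(\mathcal G,L_2(Q_{r_n}),\eta_n)$, which tends to $0$ by \eqref{entropy}.

\item[(d)] We have $P_r(e_{g_1}e_{g_2})=\E[\cov_X(g_1,g_2)\mid\|X-x\|\leq r]$. As $r\to0$, this tends to $\cov_x(g_1,g_2)$ by continuity at $x$.
\end{itemize}
A tight law on $\ell^\infty(\mathcal G)$ is determined by its marginals \citep[Lemma 1.5.3]{vdvw}, so the law of the limit $W$ does not depend on $(r_n)$.

\textbf{Step (iii): end of the proof.} For fixed $r>0$, the law of large numbers and $k/n\to0<p(r)$ give
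\[
\Prob(R>r)=\Prob\{\mathrm{Binomial}(n,p(r))\leq k\}\to0 .
\]
Hence there are $t_n\in(0,r_0]$ with $t_n\to0$ and $\Prob(R>t_n)\to0$. Let $H:\ell^\infty(\mathcal G)\to[0,1]$ be continuous. Apply Lemma \ref{lem:cond} with $\varphi=H\circ w_k$ and $r=t_n$, and pick $r_n\in(0,t_n]$ that attains the supremum up to $1/n$. By Step (ii),
\[
\E^*H(W_{n,x})\leq(P_{r_n}^k)^*(H\circ w_k)+1/n+\Prob(R>t_n)\longrightarrow\E H(W).
\]
The same argument applies to $1-H$. Since $\E^*H(W_{n,x})\geq1-\E^*(1-H)(W_{n,x})$, we conclude that $\E^*H(W_{n,x})\to\E H(W)$. \qed

\subsection{Proof of Theorem \ref{th:vc}}

\textbf{Step (i): counting the neighbor sets.} Let $\mathcal I=\{N_{n,k}(x):x\in\mathbb R^d\}$.

\begin{lemma}\label{lem:count}
For all values of $X_1,\ldots,X_n$, the collection $\mathcal I$ has at most $n^{2d}$ members.
\end{lemma}

\textbf{Step (ii): one neighbor set.}

\begin{lemma}\label{lem:dev}
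Let $\mathcal G$ be as in Theorem \ref{th:vc}. Let $Y_1,\ldots,Y_k$ be independent with laws $\nu_1,\ldots,\nu_k$, and suppose that $\Var_{\nu_i}(g)\leq\sigma^2$ for all $i$ and $g$. For every $t>0$,
\[
\Prob\Big(\sup_{g\in\mathcal G}\Big|\sum_{i=1}^k\{g(Y_i)-\nu_i(g)\}\Big|>6\sigma\sqrt{kt}+16t\Big)\leq4(2Ak)^ve^{-t}.
\]
\end{lemma}

\textbf{Step (iii): end of the proof.} Given $X_1,\ldots,X_n$, the collection $\mathcal I$ is fixed and the $Y_i$ are independent with laws $\mu_{X_i}$. (Each condition $I\in\mathcal I$ is a Borel condition on the covariates, since it describes the projection of a $\sigma$-compact set.) Apply Lemma \ref{lem:dev} with $t=L$ to every $I\in\mathcal I$. By Lemma \ref{lem:count}, the conditional probability that one of these bounds fails is at most $4n^{2d}(2Ak)^ve^{-L}=\delta$. Divide the bounds by $k$ and integrate over the covariates. \qed

\appendix
\section{Proofs of the lemmas}

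\subsection{Proof of Lemma \ref{lem:cond}}

Let $c$ be the supremum in the statement. Let $\varphi^*$, with $\varphi\leq\varphi^*\leq1$, be a measurable cover of $\varphi$ under $P^k$: it lies $P^k$-almost everywhere below each measurable majorant of $\varphi$ \citep[Lemma 1.2.1]{vdvw}. Since $P_s^k\ll P^k$, it has the same property under $P_s^k$. Thus $P_s^k(\varphi^*)\leq c$ for $0<s\leq r$.

Put $D_i=\|X_i-x\|$. These distances are almost surely positive and distinct, because $X$ has a density. For a set $I$ of $k$ indices, let $R_I=\min_{j\notin I}D_j$. Up to a null set, $\{N=I\}=\{\max_{i\in I}D_i\leq R_I\}$, and $R=R_I$ on this event. As $R_I$ is independent of $Z_I$, Fubini's theorem gives
\[
\E\big[\varphi^*(Z_I)\ind_{N=I,\,R\leq r}\big]
=\E\big[p(R_I)^k\,P_{R_I}^k(\varphi^*)\,\ind_{R_I\leq r}\big]
\leq c\,\E\big[p(R_I)^k\big]=c\,\Prob(N=I).
\]
Sum over $I$, and bound $\varphi^*$ by $1$ on $\{R>r\}$. \qed

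\subsection{Proof of Lemma \ref{lem:count}}

The set $N_{n,k}(x)$ is determined by the signs, in $\{-,0,+\}$, of the $n(n-1)/2$ affine functions $x\mapsto\|x-X_i\|^2-\|x-X_j\|^2$, $i<j$. It suffices to recall why $m$ affine functions on $\mathbb R^d$ have at most $(2m+1)^d$ sign patterns, since here $2m+1\leq n^2$.

This is clear when $m=0$ or $d=0$, and we argue by induction. The patterns of the first $m-1$ functions divide the space into at most $(2m-1)^d$ convex cells. The last function can take several signs on a cell only if its zero set is a hyperplane meeting that cell. At most $(2m-1)^{d-1}$ cells meet a given hyperplane, and each yields at most two extra patterns. The total is at most $(2m-1)^d+2(2m-1)^{d-1}\leq(2m+1)^d$. \qed

\subsection{Proof of Lemma \ref{lem:dev}}

By pointwise measurability and dominated convergence, we may take $\mathcal G$ countable. Fix $\lambda\in(0,1/4]$, and put $\theta=\lambda/4$ and $\psi(a,b)=a-b-2\lambda b^2$. For $a,b\in[-2,2]$,
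\begin{equation}\label{swap}
\frac{e^{\theta\psi(a,b)}+e^{\theta\psi(b,a)}}2
=e^{-\theta\lambda(a^2+b^2)}\cosh\big\{\theta(a-b)(1+\lambda(a+b))\big\}\leq1,
\end{equation}
because $\cosh y\leq e^{y^2/2}$ and $(a-b)^2(1+\lambda(a+b))^2\leq8(a^2+b^2)$.

Let $(Y_i')$ be an independent copy of $(Y_i)$, and define
\[
\Psi(g)=\sum_{i=1}^k\psi\big(g(Y_i)-\nu_i(g),\,g(Y_i')-\nu_i(g)\big),\qquad
V=\sup_{g\in\mathcal G}\sum_{i=1}^k\{g(Y_i)-\nu_i(g)\}-2\lambda k\sigma^2 .
\]
Integrating out the copy shows that $V\leq\E[\sup_g\Psi(g)\mid Y_1,\ldots,Y_k]$. Now exchange $Y_i$ and $Y_i'$ with probability $1/2$, independently for each $i$, and call the resulting process $\tilde\Psi$. It has the same law as $\Psi$, so Jensen's inequality gives $\E e^{\theta V}\leq\E\exp(\theta\sup_g\tilde\Psi(g))$.

Fix both samples, so that only the exchanges are random. The probability measure $Q=(3k)^{-1}\sum_i(\delta_{Y_i}+\delta_{Y_i'}+\nu_i)$ does not depend on the exchanges. Cover $\mathcal G$ by at most $(2Ak)^v$ balls of radius $1/(2k)$ in $L_2(Q)$, with centers truncated to $[-1,1]$. On $[-2,2]^2$, $\psi$ is $3$-Lipschitz in each variable. Hence, if $g$ lies in the ball with center $g_0$,
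\[
|\tilde\Psi(g)-\tilde\Psi(g_0)|\leq18k\,Q(|g-g_0|)\leq9 .
\]
By \eqref{swap} and independence, $e^{\theta\tilde\Psi(g_0)}$ has mean at most $1$ over the exchanges. Summing over the centers and then integrating over the samples, we get
\[
\E e^{\theta V}\leq e^{9\theta}(2Ak)^v\leq2(2Ak)^v .
\]
Markov's inequality yields $\Prob(V>4t/\lambda)\leq2(2Ak)^ve^{-t}$. Choose $\lambda=\min\{1/4,\sigma^{-1}\sqrt{2t/k}\}$, with $\lambda=1/4$ if $\sigma=0$. Then
\[
2\lambda k\sigma^2+4t/\lambda\leq4\sigma\sqrt{2kt}+16t\leq6\sigma\sqrt{kt}+16t .
\]
Applying the same bound to $-\mathcal G$ completes the proof. \qed

\end{document}
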